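\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\def\G{\Gamma}
\def\e{\varepsilon}
\def\cI{{\cal I}}
\def\cO{{\cal O}}
\DeclareMathOperator{\tr}{tr}

\title{\bf The Vector Meson Self-mass at Two Loops\\
in Nonlinearly Realized Massive Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain in closed form the two-loop self-mass of the vector meson in
four-dimensional $SU(2)$ massive Yang-Mills theory without a Higgs boson,
using the subtraction scheme of Bettinelli, Ferrari and Quadri. Their one-loop
counterterms affect the pole of the propagator only through a shift of the
coupling, a shift of the mass and one quartic vertex. We evaluate these
insertions in $D$ dimensions and check that they cancel the nonlocal poles of
the two-loop graphs. We also derive the leading logarithm at three loops. The
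results are the same in the Landau and in the unitary gauge, and they extend to
every compact simple gauge group.
\end{abstract}

\section{Introduction}
\label{sec:intr}

Bettinelli, Ferrari and Quadri \cite{BFQ1} have defined the loop expansion of
massive $SU(2)$ Yang-Mills theory by realizing the gauge group nonlinearly and
removing the poles in $D-4$ from suitably normalized amplitudes. Physical
quantities then depend on the coupling $g$, the mass $M$ and a scale $\Lambda$.
In Ref.~\cite{BFQ2} they computed the one-loop self-mass of the vector meson and
all the one-loop counterterms, and they indicated the two-loop calculation as
the next step. Two loops is the first order at which counterterms that are not of
Yang-Mills form enter a loop, and so contribute a finite amount to the mass.

The later extension to the electroweak group \cite{BFQ3} is again at one loop.
Gegelia and Mei{\ss}ner \cite{GM} studied the pole mass at order $g^4$ in the
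limit $M\to0$. They give the iterated one-loop term and parts of the two-loop
graphs with a fermion loop, but not the purely bosonic two-loop graphs. The
closest work concerns the magnetic mass of hot gauge theories. Eberlein
\cite{Eb} reduced the unsubtracted on-shell two-loop self-energy to master
integrals near $D=3$, and Bieletzki, Lessmeier, Philipsen and Schr\"oder
\cite{BLPS} did so for $SU(N)$ and generic $D$. Both apply the result in three
dimensions, where dimensional regularization produces no one-loop poles. To our
knowledge the subtracted two-loop self-mass in four dimensions has not been
given.

In this paper we obtain:
i) the complete two-loop self-mass, eq.~(\ref{main});
ii) the leading logarithm at three loops, eq.~(\ref{LL3});
iii) the equality of these results in the Landau and unitary gauges, and their
extension to other groups.

We rely on the subtraction procedure of Ref.~\cite{BFQ1}, the counterterms of
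Ref.~\cite{BFQ2} and the master integrals of Refs.~\cite{FKK,DT}. The credit for
the unsubtracted amplitude in eq.~(\ref{S2}) belongs to Refs.~\cite{Eb,BLPS}.
Since the finite part is sensitive to its dependence on $D$, we derive it again
in Appendices~\ref{app:graphs} and \ref{app:red}, in a form that can be followed
by hand. Appendix~\ref{app:unit} contains an independent derivation of the
on-shell counterterms.

\section{Counterterms on the mass shell}
\label{sec:ct}

We use the Landau gauge action $\G^{(0)}$ and the notations of Ref.~\cite{BFQ2}.
Let $\Omega=(\phi_0+i\tau_i\phi_i)/v\in SU(2)$ and
$F_\mu=i\Omega\partial_\mu\Omega^\dagger$. The gauge-invariant part of
$\G^{(0)}$ depends only on the bleached field
$a_\mu=\Omega^\dagger(A_\mu-F_\mu)\Omega$:
\begin{equation}
S[a]=\frac{\Lambda^{D-4}}{g^2}\int d^Dx\,
\Big(-\frac14G_{i\mu\nu}[a]G_i^{\mu\nu}[a]+\frac{M^2}{2}a_{i\mu}a_i^\mu\Big).
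\label{action}
\end{equation}
We set $D=4-2\e$ and
\begin{equation}
h=\frac{g^2}{(4\pi)^2},\qquad
L=\ln\frac{M^2}{4\pi\Lambda^2}+\gamma,\qquad
u=\G(1+\e)\Big(\frac{4\pi\Lambda^2}{M^2}\Big)^{\e}
=e^{-\e L+\pi^2\e^2/12+\dots}.
\end{equation}
As in Ref.~\cite{BFQ2}, the pole of the transverse propagator is located in $D$
dimensions and then expanded around $D=4$. Its position has the form
\begin{equation}
\frac{M^2_{\rm POLE}}{M^2}=1+\sum_{j\ge1}h^j\Delta_j,\qquad
\Delta_j=\sum_{k=0}^{j}u^kP_{j,k}(\e),
\label{Pjk}
\end{equation}
where $P_{j,k}$ contains $k$ loop integrations and counterterms of total order
$j-k$. The counterterms are pure poles. Hence $P_{j,0}$ is a polynomial in
$1/\e$ without constant term, and
\begin{equation}
\Delta_2\big|_{D=4}=\mbox{finite part of }\ u^2P_{2,2}+uP_{2,1}.
\label{FP}
\end{equation}
In particular the two-loop counterterms need not be known in advance.

Two standard arguments simplify the evaluation of eq.~(\ref{FP}). Both hold for
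generic $D$.
\begin{enumerate}
\item Set the external sources to zero and change variables from $A_\mu$ to
$a_\mu$. The integral over $\Omega$, the ghosts and the Lagrange multiplier is
then the Faddeev-Popov representation of unity \cite{JP}. Thus the correlators
of $a_\mu$ are those of the action (\ref{action}) with the Proca propagator
(unitary gauge), also when local functionals of $a_\mu$ are inserted. The
transverse correlator of two $a_\mu$ is the transverse propagator of $A_\mu$
times one-particle irreducible (1PI) factors, plus a 1PI term. Therefore the two
have the same pole.
\item The insertion of a BRST variation does not change the correlator, because
$a_\mu$ is BRST invariant. The insertion of a local term proportional to a field
equation is an infinitesimal change of variables, with unit Jacobian in
dimensional regularization \cite{Arzt}. It changes the interpolating field, and
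so the residue, but it does not move the pole.
\end{enumerate}

The one-loop counterterms found in Ref.~\cite{BFQ2} are
\begin{align}
\widehat\G^{(1)}&=\frac{\Lambda^{D-4}}{(4\pi)^2}\frac1{D-4}
\Big[{\cal C}-6\,\cI_7+\frac{3v^2}{128M^4}\cI_8-\frac{v}{8M^2}\cI_9\Big],
\nonumber\\
{\cal C}&=\frac{17}{2}(\cI_1-\cI_2)-\frac{67}{6}\cI_3+\frac{11}{4}\cI_4
-\frac52\cI_5+3M^2\cI_6 ,
\label{ctBFQ}
\end{align}
with
\begin{align}
\cI_1&=\tfrac12\textstyle\int\partial_\mu a_{i\nu}\partial^\mu a_i^\nu,&
\cI_2&=\tfrac12\textstyle\int(\partial^\mu a_{i\mu})^2,&
\cI_3&=-\tfrac12\textstyle\int\epsilon_{ijk}\partial_\mu a_{i\nu}a_j^\mu a_k^\nu,
\nonumber\\
\cI_4&=\tfrac14\textstyle\int(a_{i\mu}a_i^\mu)^2,&
\cI_5&=\tfrac14\textstyle\int a_{i\mu}a_j^\mu\,a_{i\nu}a_j^\nu,&
\cI_6&=\tfrac12\textstyle\int a_{i\mu}a_i^\mu .
\end{align}
The other three invariants involve the background connection $V_\mu$ and the
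antifields. They are variations under the linearized Slavnov-Taylor operator
${\cal S}_0$. With $\psi=(\phi_0\phi_0^*+\phi_i\phi_i^*)/v$ and
$\widehat A^*_\mu=A^*_\mu+D_\mu[V]\bar c$,
\begin{equation}
\cI_7=\frac12{\cal S}_0\!\int\!\widehat A^*_{i\mu}(V-F)_i^\mu,\qquad
\cI_8=4{\cal S}_0\!\int\!\psi\,{\cal S}_0\psi,\qquad
\cI_9={\cal S}_0\!\int\!\psi\,a_{i\mu}a_i^\mu .
\end{equation}
Indeed both sides solve the linearized local functional equation, so by the
hierarchy property \cite{BFQ1} it is enough to compare them at $\vec\phi=0$.
There ${\cal S}_0\psi=\frac12c_i\phi_i^*-K_0$, and one recovers the expressions
in Appendix A of Ref.~\cite{BFQ2}. At zero sources an ${\cal S}_0$ variation is a
BRST variation plus terms proportional to the field equations. Hence a single
insertion of $\cI_7$, $\cI_8$ or $\cI_9$ does not move the pole.

The same is true of the variation of $S$ under a rescaling of $a_\mu$, which is
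proportional to
\begin{equation}
{\cal E}=-2(\cI_1-\cI_2)+6\,\cI_3-4(\cI_4-\cI_5)+2M^2\cI_6 .
\end{equation}
Since $\frac14\int G^2=\cI_1-\cI_2-2\cI_3+\cI_4-\cI_5$, a comparison of
coefficients gives
\begin{align}
{\cal C}&=\frac{35}{12}\,{\cal E}+\frac{43}{12}\int G^2-\frac{17}{6}M^2\cI_6
+\frac1{48}\int\cO,
\label{Cdec}\\
\cO&=(a_{i\mu}a_i^\mu)^2+2\,a_{i\mu}a_j^\mu\,a_{i\nu}a_j^\nu .
\end{align}
No coefficient in eq.~(\ref{Cdec}) depends on $D$, so no finite term is lost by
dropping ${\cal E}$. We conclude that one insertion of $\widehat\G^{(1)}$, at any
number of loops, has the same effect on the pole as the first-order variation
\begin{equation}
\frac{\delta g^2}{g^2}=-\frac{43}{6}\frac h\e,\qquad
\frac{\delta M^2}{M^2}=-\frac{23}{4}\frac h\e,\qquad
\delta S=-\lambda\,\frac{\Lambda^{D-4}}{g^2}\int\cO,\quad
\lambda=\frac{h}{96\,\e}.
\label{onshell}
\end{equation}

\section{Unsubtracted self-energy}
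\label{sec:bare}

From now on we use the unitary gauge, Euclidean momenta and units $M=1$. We write
\begin{equation}
n=D-1,\qquad \chi=4n-1,\qquad
\int_k=\int\frac{d^Dk}{\pi^{D/2}\G(1+\e)},
\end{equation}
so that every loop carries a factor $hu$. For external momentum $p$ let
$q=-p-k$, $m=-p-l$ and $r=k-l$. The denominators are
\begin{equation}
a=k^2+1,\quad b=q^2+1,\quad c=l^2+1,\quad d=m^2+1,\quad z=r^2+1 .
\end{equation}
We put $B(k)=\int_l1/(cz)$. The master integrals, at $p^2=-1$, are
\begin{gather}
A=\int_k\frac1a,\qquad B=B(p),\qquad I=\int_k\frac{B(k)}a,\qquad
J=\int_k\frac{B(k)}b,\nonumber\\
U=\int_k\frac{B(k)}{ab},\qquad F=\int_{k,l}\frac1{abcdz}.
\end{gather}

The transverse inverse propagator is $k^2+1+\Sigma(k)$. At one loop
(Appendix~\ref{app:graphs})
\begin{gather}
n\,\Sigma^{(1)}(k)=c_B\,B(k)+c_A\,A,\label{S1off}\\
c_B=\tfrac14(a+3)(3\chi-2\chi a+a^2),\qquad
c_A=\tfrac12(2n-1)(2n-3)+(2n-1)a-\tfrac12a^2 .\nonumber
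\end{gather}
The longitudinal part vanishes, because the second variation of
eq.~(\ref{action}) is covariant under gauge transformations of the background.
Let $\Sigma_1$ be the value of $\Sigma^{(1)}$ at $k^2=-1$, and $\Sigma_1'$ its
derivative with respect to $-k^2$ at that point. By eq.~(\ref{dB})
\begin{align}
n\Sigma_1&=\tfrac94\chi B+\tfrac12(2n-1)(2n-3)A,\nonumber\\
n\Sigma_1'&=-\tfrac38\chi(n-1)B-\tfrac14(12n^2-7n-1)A .
\end{align}
For every $D$, $\Sigma_1$ coincides with the on-shell Landau gauge result of
Ref.~\cite{BFQ2}. The nine two-loop graphs give on shell
\begin{align}
n^2\Sigma_2={}&-\tfrac3{16}\,n(176n-69)\,F
+\tfrac3{16}(144n^3-280n^2+249n-87)\,U\nonumber\\
&+\frac{10800n^4-27432n^3+18131n^2-4896n+493}{48(3n-1)}\,J\nonumber\\
&+\tfrac3{16}(n-1)(32n^3-216n^2+128n-29)\,I
-\tfrac3{32}(32n^2-84n+39)\,B^2\nonumber\\
&+\tfrac34(16n^4-124n^3+200n^2-104n+21)\,AB\nonumber\\
&+\frac{(2n-1)(24n^5-44n^4+36n^3-68n^2+57n-13)}{8(3n-1)}\,A^2 .
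\label{S2}
\end{align}
Solving for the pole by iteration we get
\begin{equation}
P_{1,1}=\Sigma_1,\qquad P_{2,2}=\Sigma_2+\Sigma_1\Sigma_1' .
\end{equation}

Eq.~(\ref{S2}) can be tested in two other dimensions.
\begin{enumerate}
\item For $D=3-2\epsilon$ the coefficients of $F$, $AB$, $A^2$, $I$ and $J$ in
$-\Sigma_2$ become $\frac{849}{32}$, $\frac{369}{16}$, $-\frac{543}{160}$,
$\frac{1143}{64}-33\epsilon$ and $-\frac{5523}{320}+\frac{71917}{600}\epsilon$.
These are the numbers in eq.~(18) of Ref.~\cite{Eb}.
\item At $D=1$ the graphs are finite, so the right-hand side must vanish. It
does, since with the measure $dk/2\pi$ one has
$(A,B,I,J,U)=(\frac12,\frac13,\frac1{12},\frac3{32},\frac{23}{288})$.
\end{enumerate}

\section{Self-mass at two loops}
\label{sec:two}

We first evaluate the insertion of eq.~(\ref{onshell}) in the one-loop graphs.
Define $T$ by
$\langle a_{i\mu}(x)a_{j\nu}(x)\rangle=\delta_{ij}\delta_{\mu\nu}T$. At lowest
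order
\begin{equation}
T=hu\,\frac nD\,A .
\label{T0}
\end{equation}
Contracting two fields in $\cO$ gives $[2(3D+2)+4(D+4)]\,T\,a_{i\mu}a_{i\mu}$.
The quartic vertex therefore shifts the squared mass by
\begin{equation}
20(D+2)\,\lambda\,T .
\label{shift}
\end{equation}
The one-loop self-mass is proportional to $g^2(M^2)^{1-\e}$. Hence, for
generic $D$,
\begin{equation}
P_{2,1}=\frac1\e\Big\{-\Big[\frac{43}{6}+\frac{23}{4}(1-\e)\Big]\Sigma_1
+\frac{5(D+2)(D-1)}{24D}\,A\Big\}.
\label{P21}
\end{equation}

We now expand around $D=4$. Let
\begin{equation}
\kappa=\frac\pi{\sqrt3},\qquad
S_2=\frac4{9\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)=0.2604341\ldots,\qquad
\omega=\kappa\ln3-9S_2,
\end{equation}
where ${\rm Cl}_2$ is the Clausen function. The integrals $B,J,U,F$ are given in
eqs.~(1)--(3) and (6) of Ref.~\cite{FKK}, and $I$ in Ref.~\cite{DT}:
\begin{align}
A&=-\frac1{\e(1-\e)},&
B&=\frac1{1-2\e}\Big(\frac1\e-\kappa+\e\,\omega\Big),\nonumber\\
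I&=-\frac3{2\e^2}-\frac9{2\e}-\frac{21}2+\frac{27}2S_2,&
J&=-\frac3{2\e^2}-\frac{17}{4\e}-\frac{59}8,\nonumber\\
F&=\frac92\kappa S_2-\zeta(3),&
U&=\frac1{2\e^2}+\frac{5-2\kappa}{2\e}+\frac{19}2-\frac{\pi^2}{12}
-4\kappa+\omega-\frac{27}4S_2 .
\end{align}
The omitted terms are $O(\e^2)$ in $B$ and $O(\e)$ in the two-loop integrals.
They are not needed, since all the coefficients are regular at $n=3$. One finds
\begin{align}
\Sigma_1={}&\frac{23}{4\e}+\frac{103}6-\frac{33}4\kappa
+\e\Big(\frac{587}{18}-16\kappa+\frac{33}4\omega\Big),\nonumber\\
\Sigma_1'={}&\frac{53}{12\e}-\frac{53}{36}+\frac{11}4\kappa
+\e\Big(-\frac{112}{27}+\frac{31}{12}\kappa-\frac{11}4\omega\Big),\nonumber\\
\Sigma_2={}&\frac{293}{24\e^2}
+\frac1\e\Big(\frac{485317}{3456}-\frac{1375}{16}\kappa\Big)
+\frac{27216529}{41472}-\frac{1823}8\kappa+\frac{1375}{16}\omega\nonumber\\
&-693S_2-\frac{121}{32}\pi^2-\frac{459}{16}F .
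\end{align}
The two terms of eq.~(\ref{FP}) are then
\begin{align}
P_{2,2}={}&\frac{1805}{48\e^2}
+\frac1\e\Big(\frac{718093}{3456}-\frac{1705}{16}\kappa\Big)
+\frac{31152529}{41472}-\frac{673}3\kappa+\frac{1705}{16}\omega\nonumber\\
&-693S_2-\frac{363}{32}\pi^2-\frac{459}{16}F,\label{P22e}\\
P_{2,1}={}&-\frac{1805}{24\e^2}
+\frac1\e\Big(-\frac{54473}{288}+\frac{1705}{16}\kappa\Big)
-\frac{558077}{1728}+\frac{7643}{48}\kappa-\frac{1705}{16}\omega .\label{P21e}
\end{align}
At one loop we recover the result of Ref.~\cite{BFQ2},
$\Delta_1=-\frac{23}4L+\frac{103}6-\frac{33}4\kappa$. At two loops
eq.~(\ref{FP}) gives our main result:
\begin{equation}
\boxed{\begin{aligned}
\Delta_2={}&\frac{1805}{48}L^2
+\Big(\frac{1705}{16}\frac\pi{\sqrt3}-\frac{391255}{1728}\Big)L
+\frac{17758681}{41472}-\frac{3125}{48}\frac\pi{\sqrt3}\\
&-\frac{363}{32}\pi^2-693\,S_2+\frac{459}{16}\zeta(3)
-\frac{4131}{32}\frac\pi{\sqrt3}S_2 .
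\end{aligned}}
\label{main}
\end{equation}

The pole terms provide a test of the subtraction procedure.
\begin{enumerate}
\item No local counterterm could remove a term $L/\e$. This term cancels because
the double pole of $P_{2,1}$ is $-2$ times that of $P_{2,2}$. The shifts of $g^2$
and $M^2$ contribute $-\frac{3565}{48}$ to it, and the remaining
$-\frac{45}{48}$ comes from $\cO$. Thus the counterterm that is not of Yang-Mills
form is needed with exactly the coefficient implied by eq.~(\ref{ctBFQ}).
\item The terms $\kappa/\e$ are on-shell values of nonlocal poles. They cancel as
well, and $\ln3$ drops out of the finite part.
\item The remaining poles are rational and independent of $L$. They determine the
tree-level contribution of the counterterms at second order,
\begin{equation}
P_{2,0}=\frac{1805}{48\,\e^2}-\frac{64417}{3456\,\e}.
\end{equation}
\end{enumerate}

\section{Leading logarithm at three loops}
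\label{sec:three}

We use the consistency conditions of Weinberg \cite{W}, extended to all orders in
Ref.~\cite{BC} and applied to the meson mass of the sigma model in
Ref.~\cite{BiC}. Their input is that the subtracted self-mass is finite at $D=4$.
Let $p_{j,k}$ be the coefficient of the highest pole $\e^{-j}$ in $P_{j,k}$. The
absence of the terms $L^s\e^{s-j}$ in eq.~(\ref{Pjk}) requires
$\sum_kk^sp_{j,k}=0$ for $0\le s<j$. The solution is
$p_{j,k}=(-1)^{j-k}\binom jk p_{j,j}$, and the coefficient of $L^j$ in $\Delta_j$
is $(-1)^jp_{j,j}$. In particular
\begin{equation}
\Delta_3=\tfrac13\,p_{3,2}\,L^3+O(L^2).
\end{equation}
Now $P_{3,2}$ is the variation of the unsubtracted two-loop pole under
eq.~(\ref{onshell}). The only new graphs are the two-loop graphs with one vertex
$\cO$, and we show that they factorize.

The vertex $\cO$ is proportional to
$\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ times the
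analogous Lorentz tensor, so it is totally symmetric in the group indices. The
other vertices of such a graph supply two structure constants. The self-energy is
proportional to the unit matrix, so we may take its trace over the external group
indices. If all four indices of $\cO$ end on structure constants, two of them end
on the same one and the graph vanishes. Hence two indices of $\cO$ are contracted
with each other. This means that either $\cO$ carries a tadpole loop, or both
external legs are attached to it.

The first class of graphs is the insertion of the shift (\ref{shift}) in the
one-loop self-energy. The second class is eq.~(\ref{shift}) with $T$ evaluated at
two loops. Together they change $M^2_{\rm POLE}$ by
\begin{equation}
20(D+2)\,\lambda\,(hu)^2\Big[\frac nD\,A\,(1-\e)\Sigma_1+T_2\Big],\qquad
T_2=-\frac1D\int_k\frac{c_BB(k)+c_AA}{a^2}.
\label{Oins}
\end{equation}
At $D=4$ we have $c_B=\frac14(99-33a-19a^2+a^3)$ and $c_A=\frac12(15+10a-a^2)$.
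By eq.~(\ref{rec}), the double poles of $\int_ka^jB(k)$ for $j=-2,-1,0,1$ are
$\frac12,-\frac32,1,-1$. Those of $A\int_ka^{j}$ for $j=-2,-1$ are $-1,1$. This
gives $T_2=-\frac{69}{16}\e^{-2}+\dots$, and the first term in the bracket has
the same double pole. Eq.~(\ref{Oins}) therefore starts with
$-1035\,\lambda h^2/\e^2$.

Adding the shifts of $g^2$ and $M^2$ in eq.~(\ref{P22e}) we obtain
\begin{equation}
p_{3,2}=-\Big(\frac{43}3+\frac{23}4\Big)\frac{1805}{48}-\frac{1035}{96}
=-\frac{441215}{576},
\end{equation}
and finally
\begin{equation}
\boxed{\ \Delta_3=-\frac{441215}{1728}\,L^3+O(L^2).\ }
\label{LL3}
\end{equation}

\section{Unitary gauge subtraction and other gauge groups}
\label{sec:group}

So far the subtraction has been defined in the Landau gauge. One can instead
subtract minimally the 1PI amplitudes of the action (\ref{action}). The off-shell
counterterms are then different and contain higher derivatives. However
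Appendix~\ref{app:unit} shows that at one loop they again reduce to
eq.~(\ref{onshell}), up to field equations with $D$-independent coefficients.
Apart from this, we have used only that the counterterms are local pure poles.
Hence eqs.~(\ref{main}) and (\ref{LL3}) hold in both schemes.

The second definition applies to any compact simple group, with
$f_{ikl}f_{jkl}=C_A\delta_{ij}$. Split each quartic vertex into its three
channels. Every graph is then a group factor times a momentum integral, and
minimal subtraction acts on the integral alone. For a two-point graph with
$j\le3$ loops, the Jacobi identity reduces the group factor to $C_A^j$ times a
number independent of the group. Our results therefore hold with
$h=C_Ag^2/(32\pi^2)$. In decimal form,
\begin{align}
\frac{M^2_{\rm POLE}}{M^2}\simeq{}&1+h\,(-5.75\,L+2.203)
+h^2(37.604\,L^2-33.138\,L-8.813)\nonumber\\
&+h^3\big(-255.33\,L^3+O(L^2)\big).
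\end{align}

\section{Conclusions}

We have extended the self-mass of Ref.~\cite{BFQ2} to the full two-loop order and
to the leading logarithm at three loops. The result contains no parameter other
than $g$, $M$ and $\Lambda$. The one-loop counterterms remove the nonlocal
two-loop poles on the mass shell, which tests the subtraction procedure of
Ref.~\cite{BFQ1} beyond one loop. The extension to three loops is possible
because the only on-shell counterterm that is not of Yang-Mills form is totally
symmetric in the group indices.

We have not computed the off-shell two-loop self-energy, the other two-loop
counterterms or the subleading terms at three loops.

\appendix
\section{Graphs in the unitary gauge}
\label{app:graphs}

The propagator is $N_k/(k^2+1)$ with $N_k=1+kk$, where juxtaposed vectors denote
a tensor product. Let $e$ be the external polarization, with $e^2=1$ and
$e\cdot p=0$, and put $\alpha=e\cdot k$, $\beta=e\cdot l$. The cubic vertex
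joining the external leg to the lines $k,q$ is the matrix
\begin{equation}
V=2\alpha\,1+2(ep-pe)+eq-ke .
\end{equation}
For arbitrary $p^2$,
\begin{align}
\tr(V^TN_kVN_q)={}&\alpha^2(4n+4p^2+p^4-a-b)+2p^2(p^2+4)\nonumber\\
&-(2p^2+1)(a+b)+a^2+b^2 .
\end{align}
The one-loop bubble is minus the integral of this trace over $ab$, and the
tadpole is $2(D-2+1/D)A$. With eq.~(\ref{tensor}) their sum is
eq.~(\ref{S1off}).

We also need the antisymmetric part of $\int_kN_kVN_q/(ab)$. It equals
$(ep-pe)\Phi(p)$, where
\begin{equation}
8n\,\Phi(k)=\varphi\,B(k)+2(1+a)A,\qquad \varphi=(a+3)(\chi-a).
\end{equation}
From here on $p^2=-1$, and then
\begin{equation}
W\equiv N_kVN_q=2\alpha\,1+2(ep-pe)+(1+a)\,eq-(1+b)\,ke-\alpha\,kq .
\end{equation}
A prime denotes the replacement $(k,q)\to(l,m)$. The two-loop graphs, with their
$SU(2)$ and symmetry factors, are the following.

\begin{itemize}
\item {\it Self-energy insertions} (four graphs). Open the line $k$ in the
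one-loop graphs. The contraction of the resulting kernel with $kk$ is
proportional to $k\cdot p$ and averages to zero. Its trace is $(2c_B/b+c_A)/n$,
after the polynomial terms are averaged over the directions of $k$. Thus
\begin{equation}
n^2\Sigma_{\rm INS}=-\int_k\frac1{a^2}\Big(\frac{2c_B}b+c_A\Big)
\big(c_BB(k)+c_AA\big).
\end{equation}

\item {\it One quartic and two cubic vertices} (three graphs). The group factor
selects the antisymmetric part of each bubble attached to the quartic vertex. If
this vertex carries an external leg (two graphs),
\begin{align}
n^2\Sigma_{\rm MIX}&=12n^2\int_k\Phi(k)\,
\frac{\alpha\tr W-e\cdot Wk}{ab}\nonumber\\
&=\frac38\int_k\frac{a-1}a\Big(\frac\varphi b+1+a\Big)
\big(\varphi B(k)+2(1+a)A\big).
\end{align}
Otherwise the graph is a product of two bubbles,
\begin{equation}
n^2\Sigma_{\rm BB}=-6n^2\Phi(p)^2=-\tfrac3{32}(3\chi B+2A)^2 .
\label{BB}
\end{equation}

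\item {\it Two quartic vertices.}
\begin{equation}
\Sigma_{\rm SUN}=-6\int_{k,l}
\frac{(e\cdot N_qe)\tr(N_lN_r)-e\cdot N_qN_rN_le}{bcz}.
\end{equation}

\item {\it The graph with five distinct denominators.} With
${\cal V}_{\mu\nu\rho}(k,l)=\delta_{\mu\nu}(k+l)_\rho
+\delta_{\nu\rho}(k-2l)_\mu+\delta_{\mu\rho}(l-2k)_\nu$ it is
\begin{equation}
\Sigma_\delta+\Sigma_{rr}=\int_{k,l}
\frac{W_{\mu\sigma}W'_{\nu\tau}\,{\cal V}_{\mu\nu\rho}(k,l)\,
{\cal V}_{\sigma\tau\rho'}(q,m)}{abcdz}\,
(\delta_{\rho\rho'}+r_\rho r_{\rho'}).
\end{equation}
The Ward identity $N_k\,(r_\rho{\cal V}_\rho)\,N_l=aN_l-cN_k$ gives
\begin{equation}
\Sigma_{rr}=2\int_{k,l}\Big[\frac{\tr(V^TN_lV'N_q)}{bcz}
-\frac{\tr(V^TW')}{cdz}\Big].
\end{equation}
\end{itemize}

In $\Sigma_\delta$ all scalar products of momenta are linear in the denominators.
For instance $2k\cdot p=b-a+1$ and $2k\cdot l=a+c-z-1$. We use the two
reflections of the graph, $(a\leftrightarrow b,\,c\leftrightarrow d)$ and
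$(a\leftrightarrow c,\,b\leftrightarrow d,\,\alpha\leftrightarrow\beta)$. We drop
the scaleless terms, which contain $zab$ or $zcd$. We also drop the terms
$\alpha\beta z\,f(a,b,c,d)$, whose integrand is odd in the part of $k$ orthogonal
to $p$. The numerator becomes
${\cal N}_0+\alpha^2{\cal N}_1+\alpha\beta{\cal N}_2$, with
\begin{align}
{\cal N}_0={}&-17+16a+4a^3+4ab+9ac-28ad-2a^2b-6a^2c+12a^2d-8abc\nonumber\\
&+2a^2(bc-cd-d^2)+z(6+14a-10a^2-2a^2c+4a^2d)\nonumber\\
&-z^2(1+2a-ac+2ad),\nonumber\\
{\cal N}_1={}&16n-14+(16n-18)a+4c-2a^2-2ab+2ac+(16n-12)ad\nonumber\\
&-2(abc+a^2d-ad^2+c^2d)+2z^2(1+c)\nonumber\\
&+z\big[12-16n+2a+(10-16n)c+2ac-2c^2\big],\nonumber\\
{\cal N}_2={}&16n-\tfrac{39}4-(32n-16)a-a^2+(\tfrac{13}2-4n)ab+3ac
+(\tfrac{11}2-8n)ad\nonumber\\
&+a^2b+5a^2d+(\tfrac{11}4-4n)z^2+\tfrac14z^3 .
\end{align}

\section{Reduction to master integrals}
\label{app:red}

Let $k_\perp$, $l_\perp$ be the parts of $k$, $l$ orthogonal to $p$. The average
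over $e$ amounts to
\begin{align}
n\alpha^2&\to k_\perp^2=\tfrac14\big[-3+2(a+b)+(a-b)^2\big],\nonumber\\
n\alpha\beta&\to k_\perp\!\cdot l_\perp
=\tfrac14\big[-1+a+b+c+d-2z+(a-b)(c-d)\big],
\label{avg}
\end{align}
and similarly for $\beta^2$. The integrands of $\Sigma_\delta$, $\Sigma_{rr}$ and
$\Sigma_{\rm SUN}$ are then polynomials divided by $abcdz$. The constant term
gives $F$.

A monomial containing $z$ gives a product of one-loop integrals. One eliminates
the remaining powers of $z$ by eq.~(\ref{avg}), drops the odd powers of
$k_\perp\cdot l_\perp$ and replaces its square by $k_\perp^2l_\perp^2/n$.

Every other monomial can be reflected into one containing $d$. We write
$d=c+(2l-k)\cdot p+\frac12(b-a-1)$ and integrate over $l$. The terms in which $c$
cancels are tadpoles. In the others the odd moments of $l-k/2$ vanish, and
\begin{equation}
\int_l\frac{(l-\frac k2)_\mu(l-\frac k2)_\nu}{cz}
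=\delta_{\mu\nu}X+\frac{k_\mu k_\nu}{k^2}\Big(\frac A2-X\Big),\qquad
nX=\frac A2-\frac{a+3}4B(k).
\label{tensor}
\end{equation}
Where $b=k^2+2k\cdot p$ is no longer in the denominator, we average over the
directions of $k$. The factor $1/k^2$ then cancels. Apart from tadpoles we are
left with
\begin{equation}
U_j=\int_k\frac{a^jB(k)}b,\qquad I_j=\int_ka^jB(k),\qquad
t_j=\int_k\frac{a^j}b,
\end{equation}
where $U_{-1}=U$, $U_0=J$, $I_{-1}=I$, $I_0=A^2$, $t_{-1}=B$ and $t_0=A$.

The bubble satisfies
\begin{equation}
2k^2(k^2+4)\frac{dB(k)}{dk^2}=\big[(n-3)k^2-4\big]B(k)-2(n-1)A .
\label{dB}
\end{equation}
We integrate by parts \cite{CT} along the vector field $(k^2+2)k+k^2p$ for $U_j$
and $t_j$, and along $(k^2+4)k$ for $I_j$. The derivative of $b$ along the first
field is $2ab$, so $b^{-2}$ never appears. The result is
\begin{align}
(3n-3+2j)U_{j+1}+(n-1+4j)U_j-6jU_{j-1}&=(n-1)(2At_j+I_j),\nonumber\\
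(n+j)t_{j+1}+(n+2j)t_j-3jt_{j-1}&=\tfrac12(n-1)\textstyle\int_ka^j,\nonumber\\
(n+j)I_{j+1}+(n+2j)I_j-3jI_{j-1}&=(n-1)A\textstyle\int_ka^j .
\label{rec}
\end{align}
We use these relations to eliminate everything except the master integrals and
$U_1,\dots,U_4$. The coefficients of the various graphs are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & n^2(\Sigma_{\rm INS}+\Sigma_{\rm MIX}) & n^2\Sigma_\delta\\ \hline
F & 0 & -\frac3{16}n(176n-69)\\
U & \frac{27}{16}\chi^2(n-3) & 42n^2+\frac92n-\frac{45}4\\
I & \frac3{16}\chi(8n^3-60n^2+43n-9) & 21n^2-\frac{117}8n+\frac{15}4\\
B^2 & 0 & \frac{21}2n^2+\frac98n-\frac{45}{16}\\
AB & \frac38\chi(8n^3-60n^2+43n-9) & 45n^2-\frac{315}8n+\frac{45}4\\
J & \frac9{16}\chi^2(9n-7) & -54n^2+\frac{527}{16}n-\frac{93}{16}\\
U_1 & 6n^2-12n-\frac34 & 26n^2-\frac{119}{16}n-\frac18\\
U_2 & -2n^2-5n+\frac{11}8 & 4n^2-\frac52n+\frac3{16}\\
U_3 & \frac{11}8-n & -\frac18n\\
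U_4 & \frac14 & 0\\
A^2 & 2n^5-4n^4+\frac72n^3+\frac{11}2n-\frac{21}8+\frac3{2D}
 & -23n^2+\frac{109}{16}n-\frac98+\frac{7n}{2D}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & n^2\Sigma_{rr} & n^2\Sigma_{\rm SUN}\\ \hline
AB & 18n^2-\frac92n & 0\\
J & -12n^2+\frac{39}8n & -6n^3+15n^2-\frac{33}2n\\
U_1 & 8n^2-\frac{21}4n & -6n^2+\frac{27}4n\\
U_2 & 4n^2-\frac{125}{32}n-\frac{45}{32} & -3n^2+\frac{291}{32}n+\frac{27}{32}\\
U_3 & -\frac1{16}(13n+15) & \frac1{16}(15n+9)\\
U_4 & \frac1{32}(3n-5) & \frac1{32}(3-9n)\\
A^2 & -4n^2+\frac{27n+15}{16}+\frac{9n-4n^2}D+\frac{3n}{D^2}
 & -9n^2+\frac{207n-9}{16}-\frac{9n}D-\frac{9n}{D^2}
\end{array}
\]
In the sum $U_3$ and $U_4$ occur only as $(1-n)(U_3+\frac3{16}U_4)$. From
eq.~(\ref{rec})
\begin{gather}
U_1=A^2-\frac J3,\qquad U_2=\frac{(n+21)J-12nA^2}{3(3n-1)},\nonumber\\
U_3+\frac3{16}U_4=-\frac{5n+297}{48(3n-1)}J
+\Big[\frac{3(n-1)(n+3)}{4D^2}+\frac{5n^2+62n-15}{4D(3n-1)}\Big]A^2 .
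\end{gather}
Adding the four columns and eq.~(\ref{BB}) gives eq.~(\ref{S2}).

\section{One-loop counterterms in the unitary gauge}
\label{app:unit}

The one-loop divergences of the Proca theory were studied in Refs.~\cite{Sh,Ka}.
We derive the form needed in Section~\ref{sec:group} by adding a scalar field, in
the spirit of Ref.~\cite{Ve}. In this Appendix $a_\mu$ and
$G_{\mu\nu}=[D_\mu,D_\nu]$ are real antisymmetric matrices in the adjoint
representation, and $D_\mu=\partial_\mu+a_\mu$.

The Euclidean fluctuation operator is
$K_{\mu\nu}=(M^2-D^2)\delta_{\mu\nu}+D_\mu D_\nu-2G_{\mu\nu}$. It obeys
\begin{equation}
K_{\mu\nu}D_\nu\xi=M^2(D_\mu-j_\mu)\xi,\qquad
j_\mu=M^{-2}D_\nu G_{\nu\mu},
\end{equation}
and the field equation is $j_\mu=a_\mu$. Write the fluctuation as
$Q_\mu+D_\mu\xi/M$ and fix the redundancy by the term
$\frac12(D\cdot Q+M\xi)^2$. The ghost operator is $M^2-D^2$. The operator acting
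on $(Q,\xi)$ is $-\nabla^2+Y$, with
\begin{equation}
\nabla_\rho={\rm diag}\big(D_\rho,\ D_\rho-\tfrac12j_\rho\big),\qquad
Y=M^2+\begin{pmatrix}-2G_{\mu\nu}&-Mj_\mu\\ Mj_\nu&\frac14j_\rho j_\rho
\end{pmatrix}.
\end{equation}
By the one-loop formula of Ref.~\cite{tH}, the Euclidean counterterm density is,
up to a constant, $\Lambda^{D-4}/((4\pi)^2\e)$ times
\begin{equation}
\tfrac12\tr\big(\tfrac12Y^2+\tfrac1{12}[\nabla_\mu,\nabla_\nu]^2\big)
-\tfrac1{12}\tr G_{\mu\nu}^2 ,
\end{equation}
with the Lorentz trace taken in four dimensions.

Replacing $j_\mu$ by $a_\mu$ changes this expression by a local multiple of the
field equation, with $D$-independent coefficients. We obtain
\begin{equation}
\tfrac12\tr\Big(-\tfrac{29}{16}G_{\mu\nu}^2-\tfrac34M^2a_\mu a_\mu
-\tfrac1{48}G_{\mu\nu}[a_\mu,a_\nu]+\tfrac1{192}[a_\mu,a_\nu]^2
+\tfrac1{32}(a_\mu a_\mu)^2\Big).
\end{equation}
Under the integral, the field equation also replaces
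$\tr G_{\mu\nu}[a_\mu,a_\nu]$ by $-\tr(G_{\mu\nu}^2+2M^2a_\mu a_\mu)$. The
result is
\begin{equation}
\frac{C_A}2\Big(\frac{43}{24}G_{i\mu\nu}G_{i\mu\nu}
+\frac{17}{24}M^2a_{i\mu}a_{i\mu}\Big)
+\frac1{96}\tr\Big(a_\mu a_\mu a_\nu a_\nu
+\frac12a_\mu a_\nu a_\mu a_\nu\Big).
\end{equation}
For $SU(2)$ we have $C_A=2$ and the last trace equals $\cO$. This reproduces
eq.~(\ref{onshell}), which was obtained in Section~\ref{sec:ct} from the Landau
gauge counterterms.

\end{document}
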